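# The exact Ramsey number of large fans

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F_n$ consist of $n$ triangles sharing one vertex. DeBiasio and Wimbish proved $(3+\sqrt3)n-8<R(F_n)\le(5+o(1))n$, and Mi and Wang then proved $R(F_n)=(3+\sqrt3+o(1))n$. We determine $R(F_n)$ exactly for all sufficiently large $n$. We also determine $R(K_{1,2n},F_n)$ for large $n$. The two numbers differ, by exactly one, for a set of $n$ of density $(3-\sqrt3)/12$.

## 1. Introduction

Li and Rousseau [4] proved $4n+1\le R(F_n)\le 8n-2$, and Lin and Li [5] lowered the upper bound to $6n$. Chen, Yu and Zhao [1] proved $\frac92n-5\le R(F_n)\le\frac{11}2n+6$. Dvořák and Metrebian [3] proved $R(F_n)\le\frac{31}6n+15$. DeBiasio and Wimbish [2] proved
$$(3+\sqrt3)n-8<R(K_{1,2n},F_n)\le R(F_n)\le(5+o(1))n$$
and $R(K_{1,2n},F_n)<(3+\sqrt3)n+1$. They raised the possibility that $R(F_n)=R(K_{1,2n},F_n)$. The best previous upper bound is $R(F_n)\le(3+\sqrt3)n+o(n)$, due to Mi and Wang [6].

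We remove the error terms. Put
$$\tau_0=3n+\sqrt{3n^2-4n+4},\qquad \tau_1=3n+\tfrac12+\sqrt{3n^2-7n+\tfrac{25}4},\qquad \tau_2=3n+\sqrt{3n^2-6n+9}.$$

**Theorem 1.** *For all sufficiently large $n$:*

(a) *$R(F_n)$ is the least integer that is even and at least $\tau_0$, or odd and at least $\tau_1$.*

(b) *$R(K_{1,2n},F_n)$ is the least integer that is even and at least $\tau_0$, or odd and at least $\tau_2$.*

Some lower bound on $n$ is needed, since $R(F_3)=14$ [7] while the formula gives $13$. We do not compute one.

**Corollary 2.** *For large $n$,*
$$(3+\sqrt3)n-1.53<R(F_n)<(3+\sqrt3)n-0.15,$$
*and $R(F_n)-R(K_{1,2n},F_n)\in\{0,1\}$. The difference is $1$ for a set of $n$ of natural density $(3-\sqrt3)/12$.*

*Proof.* The numbers $\tau_i-(3+\sqrt3)n$ tend to $-\frac2{\sqrt3}$, $\frac12-\frac7{2\sqrt3}$ and $-\sqrt3$ for $i=0,1,2$. Hence $\tau_2<\tau_1<\tau_0<\tau_2+1$, and $\tau_1\le R(F_n)<\tau_0+1$. The two Ramsey numbers differ exactly when $[\tau_2,\tau_1)$ contains an odd integer, and then they differ by one. The density follows because $(3+\sqrt3)n$ is equidistributed modulo $2$. ∎

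Call a red/blue colouring of $K_N$ *fan-free* if it has no monochromatic $F_n$. Call it *strongly fan-free* if, in addition, all red degrees are at most $2n-1$. Put
$$p=\lfloor N/2\rfloor-n-1,\qquad d=N-4n+2,\qquad k=N-3n+1.$$
Solving three quadratic inequalities shows that Theorem 1 follows from the next statement.

**Theorem 3.** *Let $n$ be large and $|N-(3+\sqrt3)n|\le3$.*

(i) *For even $N$, a strongly fan-free colouring exists if $pd<n^2$, and no fan-free colouring exists otherwise.*

(ii) *For odd $N$, a strongly fan-free colouring exists if and only if $p(d+1)<n^2$.*

(iii) *For odd $N$, a fan-free colouring exists if and only if $pd<n^2-n$.*

In this range $p/n\to1.366\ldots$, $d/n\to0.732\ldots$ and $k/n\to\sqrt3$.

**Method and credit.** The constructions in Section 2 refine the one in [2]. Sections 3 and 4 prove a stability theorem, and Section 5 derives the exact upper bounds. The structural claims of [6] assume $N/n$ tends to a constant larger than $3+\sqrt3$, so we cannot quote them, and we give a self-contained proof.

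Several ideas are borrowed. The decomposition in Lemma 4 comes from [2]. The greedy covering in Lemma 6 originates in [1] and was developed in [2, 3, 6]. The dichotomy in Lemma 5, Lemma 8, and the plan of finding two large pairs and counting the remaining vertices follow [6].

## 2. Constructions

We use a consequence of the Erdős–Gallai criterion. A sequence of non-negative integers with even sum and maximum $\Delta$ is a degree sequence if $\Delta\le1$ or if it has at least $\Delta^2+\Delta$ positive terms.

Split the vertex set into $V_1,V_2$ with $|V_1|=\lfloor N/2\rfloor$ and $|V_2|=\lceil N/2\rceil$. Split $V_i$ into $X_i$ and $Y_i$, where $|X_i|\in\{k,k+1\}$, and put $Y=Y_1\cup Y_2$. Make $X_i$ a red clique and join it in blue to $V_{3-i}$. Join each vertex of $X_i$ in red to $2n-|X_i|$ vertices of $Y_i$, running through $Y_i$ cyclically. The other $X_i$–$Y_i$ edges are blue.

For $y\in Y_i$ put $\gamma(y)=n-1-d_B(y,X_i)$. These values differ by at most one on $Y_i$, and their sum is
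$$\sigma_i=n^2-1-(|V_i|-n-1)(|X_i|-n+1)=O(n).$$
So they are bounded, and they are non-negative if $\sigma_i\ge0$. We will colour the edges inside $Y$ so that $y$ has $\gamma(y)$ blue neighbours there.

In each construction, every vertex of $V_i$ will have at most $n-1$ blue neighbours outside the red clique $X_{3-i}$. This excludes a blue $F_n$.

**(i) $N$ even and $pd<n^2$.** Take $|X_1|=|X_2|=k$. Then $\sigma_1=\sigma_2\ge0$, so $\gamma$ is a degree sequence. Every vertex of $V_i$ has exactly $n-1$ blue neighbours outside $X_{3-i}$, and so has red degree $2n-1$.

**(ii) $N$ odd and $p(d+1)<n^2$.** Take $|X_1|=k+1$ and $|X_2|=k$. Then $\sigma_1\ge0$ and $\sigma_2=\sigma_1+p-d>0.6n$. If $\sigma_1+\sigma_2$ is odd, lower one positive value of $\gamma$ on $Y_2$ by one. Now $\gamma$ is a degree sequence. Vertices of $V_1$ have $n-1$ blue neighbours outside $X_2$, and vertices of $V_2$ have $n-1$ or $n-2$ outside $X_1$. All red degrees are therefore at most $2n-1$.

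**(iii) $N$ odd and $pd<n^2-n$.** Take $|X_1|=|X_2|=k$, so that $\sigma_1\ge n$ and $\sigma_2=\sigma_1-d$. Fix $x^*\in X_1$ and $y^*\in Y_2$, and make two changes.

* Colour $x^*y^*$ red, and give $x^*$ only $2n-k-1=n-d$ red neighbours in $Y_1$. Call this set $Z$.
* When placing the red $X_2$–$Y_2$ edges, first join $y^*$ to $n$ vertices of $X_2$. Distribute the remaining edges cyclically over $Y_2\setminus\{y^*\}$.

Then $\gamma(y^*)=n-d=|Z|$. The sum of $\gamma$ over $Y_2\setminus\{y^*\}$ is $\sigma_1-n\ge0$. Its sum over $Y_1$ is $\sigma_1-1>|Y_1|$, so $\gamma\ge1$ on $Y_1$. The total $2\sigma_1-d-1$ is even.

Join $y^*$ in blue to $Z$. The residual demands are bounded, non-negative and have even sum. They are positive on $Y_1\setminus Z$, so they can be realised on $Y\setminus\{y^*\}$.

Every vertex of $V_i$ has $n-1$ blue neighbours outside $X_{3-i}$. All red degrees equal $2n-1$, except that $y^*$ has red degree $2n$. The edge $x^*y^*$ lies in no red triangle, so there is no red $F_n$.

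## 3. Tools

From now on we consider a sequence of fan-free colourings with $n\to\infty$ and
$$N=(4+\alpha+o(1))n,\qquad \alpha=\sqrt3-1=0.7320\ldots.$$
We pass to subsequences freely. All statements also hold with the colours interchanged.

The *size* of a set $X$ is $\|X\|=|X|/n$. We write $f\lesssim g$ for $f\le g+o(1)$, and $f\approx g$ for $f=g+o(1)$. We write $X\subseteq^*Y$ for $|X\setminus Y|=o(n)$. Error terms are uniform over the vertices and sets concerned.

The *red excess* of $v$ is $d_R(v)/n-2$. The red and blue excesses of a vertex sum to $\alpha+o(1)$.

A *red pair* is a pair $(S,W)$ with $S\subseteq W$ such that each vertex of $S$ has fewer than $\sqrt n$ blue neighbours in $W$, and each vertex of $W$ has fewer than $\sqrt n$ blue neighbours in $S$. We then call $S$ a *red near-clique*. A red and a blue near-clique share $O(\sqrt n)$ vertices.

**Lemma 4.** *Let $v$ have red excess $h_v$. There is a partition $N_R(v)=S_v\cup T_v\cup A_v$ with the following properties, where $W_v=S_v\cup T_v$ and lower-case letters denote sizes. The pair $(S_v,W_v)$ is blue, all $S_v$–$T_v$ edges are blue, and*
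$$a_v+\|N_R(v)\setminus S_v\|=2a_v+t_v\lesssim2,\qquad w_v=2+h_v-a_v.\tag{1}$$
*If $h_v\ge0$, then*
$$s_v\approx a_v+h_v,\qquad s_v+w_v\approx2+2h_v.\tag{2}$$

*Proof.* If $h_v<0$, take $S_v=A_v=\emptyset$. Otherwise, note that $N_R(v)$ has no red matching with $n$ edges. By the Tutte–Berge formula, there is a set $A_v$ such that the red graph on $N_R(v)\setminus A_v$ has at least $|A_v|+h_vn$ components. Only $O(\sqrt n)$ of them have more than $\sqrt n$ vertices. Let $S_v$ be a union of smaller components with $|S_v|=|A_v|+h_vn+O(\sqrt n)$. ∎

In particular $a_v\lesssim1$, and
$$N_R(v)\cap N_R(z)\subseteq^*A_v\quad\text{for every }z\in S_v.\tag{3}$$

Fix such a *decomposition* for every vertex and both colours. When $v$ is taken from a near-clique, the symbols $S_v,h_v,\dots$ refer to its neighbourhood in the colour of that near-clique. Primed symbols $S',T',A',W',h',\dots$ refer to its other neighbourhood.

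Given a red pair $(S,W)$, call $v\in S$ *outer* if $S_v\cap W=\emptyset$, and *inner* otherwise.

**Lemma 5.** *Let $(S,W)$ be a red pair and $v\in S$.*

(a) *If $\|S_v\cap W\|\approx0$, then $\|W\setminus T_v\|\lesssim a_v$ and $a_v+\|N_R(v)\setminus(W\cup S_v)\|\lesssim2-\|W\|$.*

(b) *If $v$ is inner, then $S\subseteq^*A_v$. So if $\|S\|\ge1.01$, all vertices of $S$ are outer.*

(c) *Suppose $v$ is inner and $(S,W)=(S_u,W_u)$ comes from the blue decomposition of a vertex $u$ with $h_u\ge0$. Then*
$$\|W_v\cap T_u\|\gtrsim w_u-a_v,\qquad \|S_v\cap T_u\|\gtrsim2h_u+a_v-s_u\gtrsim2h_u.$$

*Proof.* We have $W\subseteq^*N_R(v)$, so (a) follows from (1). For (b), apply (3) to a vertex $z\in S_v\cap W$. The first bound in (c) follows from (b). For the second, subtract $t_v\lesssim2-2a_v$ and use (2). ∎

**Lemma 6 (covering).** *Fix $\varepsilon>0$. Let $(K,W)$ be a red pair with $K\neq\emptyset$, and put $q=2-\|W\|$. Suppose every $v\in K$ has $h_v\ge\varepsilon$ and $\|S_v\cap W\|\approx0$. Let $K\subseteq W^\circ\subseteq W$, and let $U$ be a blue near-clique completely joined in blue to $W^\circ$. (Unless specified, $U=\emptyset$ and $W^\circ=W$.)*

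*Then there are $r=O(1)$ vertices $v_1,\dots,v_r\in K$ with pairwise disjoint sets $S_{v_i}$, and a number $\xi\ge0$, with the following properties. Put $v=v_r$, $h=h_v$,*
$$B=U\cup\bigcup_{i<r}S_{v_i},\qquad W_0=W^\circ\cap(N_R(v)\setminus S_v)\cap\bigcap_{i<r}T_{v_i},$$
*and $\beta=\|B\|$, $w_0=\|W_0\|$.*

(a) *$\|K\|\lesssim rq$, $\ \xi\lesssim q$, $\ s_v\gtrsim\xi+h$, and $\sum_{i\le r}s_{v_i}\gtrsim\|K\|+rh$.*

(b) *$\beta+\xi\gtrsim\|U\|+\|K\|+(r-1)h$ and $\beta+w_0\gtrsim\|U\|+\|W^\circ\|+(r-1)h$.*

(c) *$B$ is completely joined in blue to $W_0\cup\{v\}$, and meets each red near-clique in $o(n)$ vertices. Also $\beta\lesssim2$, and the blue decomposition of $v$ has $w'\gtrsim h'+\beta$.*

*Proof.* While $K^{(i)}=K\cap\bigcap_{j<i}T_{v_j}$ is non-empty, choose $v_i\in K^{(i)}$ of largest red degree, and put $K_i=K^{(i)}\setminus T_{v_i}$. For $i<j$ we have $S_{v_i}\subseteq N_B(v_j)$. Also $U\subseteq N_B(v_j)$ for every $j$. So $U$ and the sets $S_{v_i}$ are pairwise disjoint. Since $s_{v_i}\gtrsim\varepsilon$, the process stops after $r=O(1)$ steps.

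The sets $K_i$ partition $K$. By Lemma 5(a) and (2),
$$\|K_i\|\le\|W\setminus T_{v_i}\|\lesssim a_{v_i}\lesssim q,\qquad s_{v_i}\gtrsim a_{v_i}+h.$$
In particular $\|W^\circ\setminus W_0\|\lesssim\sum_{i<r}a_{v_i}$. Taking $\xi=\|K_r\|$ gives (a) and (b).

The first assertion of (c) holds by construction. As $B$ is a union of $O(1)$ blue near-cliques, it meets each red near-clique in $o(n)$ vertices. Hence $B\subseteq^*N_B(v)\setminus S'$, and (1) gives $\beta+a'\lesssim2$. This proves the rest. ∎

**Lemma 7.** *Fix $\varepsilon>0$ and let $g\ge0.51$. There is no red pair $(S,W)$ with $\|S\|+\|W\|\gtrsim2+2g$, $S\neq\emptyset$, in which every vertex of $S$ is outer and has red excess at least $\max\{\varepsilon,0.7-g\}$.*

*Proof.* Apply Lemma 6 to such a pair. We have $q\lesssim1-g\le0.49$ and $\|S\|\gtrsim2g+q$. Hence $r\ge4$ and $2\gtrsim\beta\gtrsim2g+3h$. In particular $h'>0.3$.

Let $b\in B$, say $b\in S_{v_i}$, and put $E=N_B(b)\cap B$. We claim $\|E\|\lesssim1$. The set $J=W\cap T_{v_i}$ lies in $N_B(b)\setminus B$ and has size $\gtrsim2-q-a_{v_i}$. Also $\|E\cap S_b\|\approx0$. There are three cases.

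* If $S_b\cap J=\emptyset$, then (1) gives $\|E\|\lesssim2-\|J\|\lesssim2q$.
* If $0<\|S_b\cap J\|<\frac12$, then $S_{v_i}\subseteq^*A_b$ by (3), so $a_b\gtrsim a_{v_i}$. Now (1) gives $\|E\|\lesssim q+\frac12$.
* Suppose $\|S_b\cap J\|\ge\frac12$. Each vertex of $E$ has at most $(q+o(1))n$ red neighbours in $W$, so it has more than $\sqrt n$ blue neighbours in $S_b$. Hence $E\subseteq A_b$.

This proves the claim. Using the blue decomposition of $v$, put $Z=S'\cup(B\cap T')$. Then
$$\|Z\|\gtrsim s'+\beta-a'\approx h'+\beta\gtrsim\alpha+2g+2h>2.1.$$
Every vertex of $Z$ has at most $(1+o(1))n$ blue neighbours in $Z$. For $z\in S'$, the red graph on $N_R(z)\cap Z$ therefore has at least $2n$ vertices and minimum degree at least $n$. It has a matching with $n$ edges, which gives a red $F_n$. ∎

**Lemma 8.** *There cannot be both a red and a blue near-clique of size at least $1.34$.*

*Proof.* Otherwise take disjoint near-cliques $K$ (red) and $J$ (blue), each of size $\approx1.34$. All their vertices are outer for $(K,K)$ and $(J,J)$ respectively. We repeatedly apply Lemma 5(a), whose right-hand side is $\approx0.66$.

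By symmetry, assume at least half of the $K$–$J$ edges are red. Choose $v\in K$ with $\|N_R(v)\cap J\|\gtrsim0.67$. Then $Z=S_v\cap J$ has size $\gtrsim a_v+0.01$.

A vertex $b\in Z$ is blue to $K\cap T_v$, which has size $\gtrsim1.34-a_v$. So $Z'=S_b\cap K\cap T_v$ has size $\gtrsim0.68-a_v+a_b\gtrsim0.02$. By (3), $Z\subseteq^*A_b$. Hence $a_b\gtrsim a_v$ and $\|Z'\|\gtrsim0.68$.

A vertex $c\in Z'$ is red to $J\cap T_b$, which has size $\gtrsim0.68$. So $S_c$ meets $J\cap T_b$, and (3) gives $Z'\subseteq^*A_c$. This contradicts $a_c\lesssim0.66$. ∎

## 4. Stability

In this section $x$ is the largest excess over all vertices and both colours, and $y=\alpha-x$. Every excess is $\gtrsim y$, and $x\gtrsim\alpha/2$. Thus $2x+y\gtrsim3\alpha/2>1.09$.

**Proposition 9.** *We have $x\ge0.725$ for large $n$.*

*Proof.* Suppose $x<0.725$. Then all excesses are at least $0.005$, so Lemma 6 is available.

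**Step 1.** *For a suitable naming of the colours, some application of Lemma 6 gives*
$$\beta\gtrsim2x+y+h,\qquad\beta+w_0\gtrsim1+x+2h+m,\qquad\beta+\xi\gtrsim1+x+2h-m.\tag{4}$$
*Here $m\gtrsim0$, and $m\gtrsim x-h$ if $x\ge0.51$.*

Let $(S_u,W_u)$ come from a neighbourhood of excess $x$.

*Case 1: every vertex of $S_u$ is outer.* Name the colours so that this pair is red. Lemma 7 gives $x<0.51$. Apply Lemma 6 to the pair. We have $s_u\approx2x+q$ and $q\lesssim1-x$, so $s_u-2q\gtrsim3x-1>0.09$. Hence $r\ge3$. Lemma 6(a),(b) give (4) with $m=w_u-1-x$.

*Case 2: some $b\in S_u$ is inner.* Name the colours so that $(S_u,W_u)$ is blue. Put
$$U=S_u,\qquad K=S_b\cap T_u,\qquad W^\circ=W_b\cap T_u.$$
By Lemma 5 and (2),
$$\|U\|\lesssim a_b\lesssim1,\qquad\|U\|+\|K\|\gtrsim2x+a_b,\qquad\|U\|+\|W^\circ\|\gtrsim2+2x-a_b.\tag{5}$$

First suppose every vertex of $K$ is outer for $(S_b,W_b)$. Apply Lemma 6 to $(K,W_b)$ with these $U$ and $W^\circ$. Here $q=a_b-h_b$, so $\|U\|+\|K\|-q\gtrsim2x+y$. Thus $\|K\|-q\gtrsim0.09$ and $r\ge2$. Since $h\le x$, we obtain (4) with $m=1+x-h-a_b$.

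It remains to exclude a vertex $c\in K$ that is inner for $(S_b,W_b)$. As $W_u\subseteq^*N_B(b)$ and $U\subseteq^*A_b$,
$$0\le\|T_b\setminus T_u\|\lesssim2+h_b-w_u=h_b+a_u-x.\tag{6}$$
Consequently
$$1\gtrsim a_c\gtrsim s_b\approx a_b+h_b\gtrsim x+a_u+h_b\gtrsim2x.$$
So $y>0.23$, $a_u\lesssim1-\alpha$ and $s_c\gtrsim2x+y$. In particular, all vertices of $S_c$ are outer for $(S_c,W_c)$.

Put $K^*=S_c\cap T_b\cap T_u$ and $W^*=W_c\cup U$. This union is disjoint, since $U\subseteq N_B(c)$. The pair $(K^*,W^*)$ is blue. For $z\in K^*$, the red near-clique $S_z$ avoids $W_c$ and meets $U$ in $o(n)$ vertices. By Lemma 5(c) and (6),
$$\|K^*\|\gtrsim h_b+x-a_u+a_c-s_b\gtrsim2\alpha-1>0.$$
Also
$$q^*:=2-\|W^*\|\approx a_c-h_c-x-a_u\lesssim1-\alpha-a_u.$$
Hence $s_b+\|K^*\|-q^*\gtrsim2x+y+h_b\gtrsim2\alpha$.

Apply Lemma 6, with colours interchanged, to $(K^*,W^*)$, with $S_b$ in the role of $U$ and $K^*$ in the role of $W^\circ$. Using $s_b\lesssim1$, we get
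$$2\gtrsim2\alpha+(r-1)y,\qquad(r-1)(1-\alpha-a_u)\gtrsim2x+y+h_b-1\gtrsim2\alpha-1.$$
The first inequality forces $r\le3$ and the second forces $r\ge3$. With $r=3$, the first gives $x\gtrsim2\alpha-1$. The second and (6) then give
$$2-2\alpha\gtrsim3x+y-1\gtrsim5\alpha-3.$$
This is false, as $\alpha>5/7$. Step 1 is complete.

Fix $v,h,B,W_0,\xi,m$ as in (4). Use primes for the blue decomposition of $v$, and put $\Phi=h'+\beta$. By Lemma 6(c) and (4),
$$w'\gtrsim\Phi\gtrsim3\alpha-y.\tag{7}$$

**Step 2.** *Some $z\in S'$ is inner for $(S',W')$.*

Otherwise apply Lemma 6 to $(S',W')$. Here $q\lesssim y-0.19$ by (7), and $s'-q\approx2h'\gtrsim2y$. We obtain
$$(r-1)(y-0.19)\gtrsim2y,\qquad(r+1)y\lesssim2.$$
The first inequality forces $r\ge4$. Eliminating $y$ gives $2(r-3)\gtrsim0.19(r^2-1)$. But $0.19r^2-2r+5.81>0.5$ for all real $r$, a contradiction.

**Step 3: a new blue pair.** Fix such a vertex $z$, and put $E=B\cap T'\cap W_z$ and $D=E\cap S_z$. We have $B\subseteq^*T'\cup A'$, $T'\subseteq N_R(z)$ and $S'\subseteq^*A_z$. Hence
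$$\|E\|\gtrsim\beta-a'-(a_z-s')\approx\Phi-a_z,\qquad\|D\|\ge\|E\|-t_z\gtrsim\Phi+a_z-2.\tag{8}$$
Since $a_z\gtrsim s'\gtrsim y$, we have $\|D\|\gtrsim3\alpha-2>0$.

Let $b\in D$. Then $E\subseteq^*N_B(b)\setminus S_b$ by Lemma 6(c). If $b$ were inner for $(S_z,W_z)$, then (1), (7) and (8) would give
$$2\gtrsim\|E\|+s_z\gtrsim\Phi+h_z\gtrsim3\alpha,$$
which is false. So $b$ is outer, and $a_b\lesssim2-w_z=a_z-h_z$.

If $S_b$ met $W_0$, then $E\subseteq^*A_b$ by (3). This would give $3\alpha\lesssim\Phi+h_z\lesssim2a_z\lesssim2$, again false.

Therefore $(D,W_z\cup W_0)$ is a blue pair in which every vertex of $D$ is outer. Put $\rho=2-\|W_z\cup W_0\|$. The sets $W_0\subseteq N_R(v)$ and $T'\subseteq N_B(v)$ are disjoint. So (1), Lemma 5(c) and (7) give
$$\rho\le a_z-h_z,\qquad\rho\lesssim2+a_z-\Phi-w_0.\tag{9}$$

Apply Lemma 6 to this pair. It gives $r$ disjoint red near-cliques $S_b$, with $b\in D$, whose union $C$ has size $\gtrsim\|D\|+ry$. Moreover $\|D\|\lesssim r\rho$. By (8) and the first bound in (9), $\|D\|-\rho\gtrsim3\alpha-2$, so $r\ge2$. By (8), the second bound in (9), and (4),
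$$(r-1)\rho\gtrsim2\Phi+w_0-4\gtrsim2h'+2x+4h-2-\xi\gtrsim4\alpha-2-\xi.$$
Thus
$$\rho+\xi\gtrsim\frac{0.92}{r-1}.\tag{10}$$

**Step 4: counting vertices.** Consider the six sets
$$B,\quad S',\quad(S_z\cap T')\setminus D,\quad S_v,\quad W_0,\quad C.$$
Any two share $o(n)$ vertices. Indeed, the first three lie in $N_B(v)$ and overlap only in $B\cap S'$. The next two are disjoint subsets of $N_R(v)$. The set $C$ avoids $W_0\cup W_z$, and it avoids $S'$ because $D$ is red to $S'$. Finally, $C$ is a union of $O(1)$ red near-cliques, while $B\cup S_v$ is a union of $O(1)$ blue ones.

By Lemma 5(c), $s'+\|S_z\cap T'\|\gtrsim2h'+a_z$. Adding the six sizes gives
$$4+\alpha\gtrsim\beta+w_0+\xi+h+2h'+a_z+ry.$$
Substitute $a_z\gtrsim\rho+h'+\beta+w_0-2$ from (9), and use (4) and (10):
$$4-2\alpha\gtrsim2x+2(h+m)+\frac{0.92}{r-1}+ry.$$
If $x<0.51$, then $y>0.22$ and $h+m\gtrsim y$, so
$$4-4\alpha\gtrsim0.22+2\sqrt{0.92\cdot0.22}>1.11.$$
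If $x\ge0.51$, then $h+m\gtrsim x$, so
$$4-4\alpha\gtrsim2x+\frac{0.92}{r-1}+(r-2)y\ge2x+y>1.24.$$
Both contradict $4-4\alpha<1.08$. ∎

**Theorem 10 (stability).** *After possibly interchanging the colours, there are a partition $V_1\cup V_2$ of the vertex set and disjoint sets $S_i,Q_i\subseteq V_i$ such that:*

(S1) *$S_i$ is a red near-clique, $\|S_i\|\approx\sqrt3$, $\|Q_i\|\approx\frac{3-\sqrt3}2$, and $V_i\subseteq^*S_i\cup Q_i$.*

(S2) *Every vertex of $V_i$ has $o(n)$ red neighbours in $S_{3-i}$.*

(S3) *Every vertex of $Q_i$ has $(1+o(1))n$ blue neighbours in $S_i$, and $o(n)$ in $Q_1\cup Q_2$.*

(S4) *All red degrees are at most $(2+o(1))n$.*

*Proof.* **Two large pairs.** Consider the pair $(S_u,W_u)$ of a neighbourhood of excess $g\ge0.68$. If some $b\in S_u$ is inner, then $S_b$ is a near-clique of the colour opposite to $S_u$, of size $\gtrsim2g$, by Lemma 5(c). Otherwise $w_u\lesssim2$ and $s_u\gtrsim2g$.

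By Proposition 9 there is thus a near-clique of size at least $1.44$. Call its colour red. By Lemma 8, no blue near-clique has size at least $1.34$. Therefore:

$(*)$ *If a vertex has blue excess $h'\ge0.68$, then all of $S'$ is outer for $(S',W')$, $w'\lesssim2$, and $s'\gtrsim2h'$.*

We claim that some vertex has blue excess at least $0.7$. If not, all red excesses are at least $0.03$, and $x$ is the red excess of a vertex $u$. The blue near-clique $S_u$ must contain an inner vertex $b$. Define $U,K,W^\circ$ as in (5), which still holds. Since $\|K\|\gtrsim1.45$, Lemma 6 applies to $(K,W^\circ)$ with this $U$, and $r\ge3$. By (5),
$$2\gtrsim\beta\gtrsim\|U\|+\|K\|+\|W^\circ\|-2+2h\gtrsim4x-1+2h\ge1.9+2h.$$
So $h'\ge0.68$ and $w'\gtrsim h'+\beta>2.5$. This contradicts $(*)$ and proves the claim.

Take the red pair of a vertex of blue excess at least $0.7$. By $(*)$ and Lemma 7, valid for every fixed $\varepsilon$, its near-clique contains a vertex of red excess $\lesssim0$. Let $(S_1,W_1)$ be the red pair in the blue neighbourhood of that vertex. In the same way, $S_1$ contains a vertex of red excess $\lesssim0$, whose blue neighbourhood gives a red pair $(S_2,W_2)$.

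We have $|W_1\cap W_2|<\sqrt n$. Delete these vertices from the second pair. Write $s_i,w_i$ for the sizes and $q_i=2-w_i$. Then
$$s_i\gtrsim2\alpha+q_i,\qquad0\lesssim q_i\lesssim1-\alpha.$$

**The remaining vertices.** Every $v\in S_i$ is outer. By Lemma 5(a),
$$a_v+\|N_R(v)\setminus(W_i\cup S_v)\|\lesssim q_i,\tag{11}$$
and each vertex of $S_v$ has at most $(a_v+o(1))n$ red neighbours in $S_i$. Since $S_v$ is a blue near-clique, $v$ has at most $0.27n$ red neighbours in $S_{3-i}$. By Hall's theorem, any $n$ vertices of $S_1$ have a blue perfect matching to any $n$ vertices of $S_2$. So no vertex has $n$ blue neighbours in both sets.

Partition the vertices outside $W_1\cup W_2$ into $P_1,P_2$, so that vertices of $P_i$ have fewer than $n$ blue neighbours in $S_i$. As $s_i-1>q_i+0.4$, the set $P_i$ avoids $S_v$ for every $v\in S_i$. Hence
$$\|P_i\|(s_i-1)\le e_R(S_i,P_i)/n^2\lesssim s_iq_i,\tag{12}$$
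and so
$$w_i+\|P_i\|\lesssim2+\frac{q_i}{s_i-1}\lesssim2+\frac{q_i}{2\alpha-1+q_i}\lesssim2+\frac{1-\alpha}{\alpha}=2+\frac\alpha2.$$
The left-hand sides sum to $4+\alpha+o(1)$, so all these inequalities, including (12), are asymptotically tight. It follows that
$$q_i\approx1-\alpha,\qquad s_i\approx w_i\approx\sqrt3,\qquad\|P_i\|\approx\tfrac{3-\sqrt3}2.$$

By tightness, all but $o(n)$ vertices $v\in S_i$ have $\|N_R(v)\cap P_i\|\approx q_i$. For these, (11) gives $a_v\approx0$ and $N_R(v)\subseteq^*S_i\cup P_i\cup S_v$. Each vertex of such a set $S_v$ has $o(n)$ red neighbours in $S_i$. Hence only $o(n^2)$ red edges join $S_i$ to vertices outside $S_i\cup P_i$.

Using also the tightness of the first inequality in (12), we see that all but $o(n)$ vertices are *typical* in the following sense.

* A typical vertex of $S_i$ has $o(n)$ red neighbours outside $S_i\cup P_i$.
* A typical vertex of $P_i$ has $o(n)$ red neighbours in $S_{3-i}$ and $(1+o(1))n$ blue neighbours in $S_i$.

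Let $Q_i$ be the set of typical vertices of $P_i$. A vertex $u\in Q_1$ has fewer than $n$ typical blue neighbours outside $S_2$. Otherwise we could greedily match $n$ of them in blue into $N_B(u)\cap S_2$, starting with the at most $0.64n$ that lie in $P_2$. Together with the symmetric statement, this proves (S3).

Every blue clique now has $o(n)$ vertices. A maximal red matching in any red neighbourhood therefore misses $o(n)$ vertices, which proves (S4).

Finally, let $u$ be any vertex. By (S4), $(*)$ and (1), its blue neighbourhood contains a red pair $(S',W')$ with $s'>1.46$ and $w'\gtrsim\sqrt3$. Since $\|P_1\cup P_2\|<1.27$, the set $S'$ contains a typical vertex of some $S_j$. So $W'\subseteq^*S_j\cup P_j$ and $\|W'\cap P_j\|\lesssim1-\alpha$.

If $W'$ met $Q_j$, then $\|S'\cap S_j\|\lesssim\alpha$ and so $s'\lesssim1$, a contradiction. Thus $W'\subseteq^*S_j$, and comparing sizes gives $S_j\subseteq^*N_B(u)$. Put $u$ in $V_{3-j}$. Vertices of $S_i\cup P_i$ necessarily land in $V_i$. This gives (S1) and (S2). ∎

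## 5. The exact upper bounds

Suppose one of the non-existence assertions of Theorem 3 fails for infinitely many $n$. Apply Theorem 10 to a sequence of counterexamples. In this section we count vertices exactly, and $x,y$ denote vertices.

Let $X_i$ consist of the vertices of $V_i$ with at most $n/1000$ blue neighbours in $S_i$. Put $Y_i=V_i\setminus X_i$, $Y=Y_1\cup Y_2$ and $Q=Q_1\cup Q_2$. Then $S_i\subseteq X_i\subseteq^*S_i$ and $Q_i\subseteq Y_i\subseteq^*Q_i$.

Write $\nu(Z)$ for the blue matching number of a set $Z$, and put
$$\nu_i=\nu(X_i),\qquad k_i=|X_i|-\nu_i,\qquad b_i=\sum_{y\in Y_i}d_B(y,Y).$$

**Lemma 11.**

(a) *Every $u\in V_i$ has at most $n-1$ blue neighbours outside $X_{3-i}$, and $d_B(u)\le n-1+k_{3-i}$.*

(b) *Every $x\in X_i$ has at most $2n-1$ red neighbours in $V_i$.*

(c) *Every $y\in Q$ has red degree at most $2n-1$.*

*Proof.* By symmetry, assume the vertex in question lies in $V_1$.

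(a) Put $Z=N_B(u)\setminus X_2$ and $X'=N_B(u)\cap X_2$. By (S4), $|Z|\ge(1-o(1))n$. We show that $|Z|+\nu(X')\le n-1$. This suffices, since $|X'|-\nu(X')\le k_2$.

Otherwise, choose a blue matching $M$ in $X'$ with $\max\{0,n-|Z|\}=o(n)$ edges, and choose $n-|M|$ vertices of $Z$. The set $(X'\cap S_2)\setminus V(M)$ contains all but $o(n)$ vertices of $S_2$. Match the chosen vertices greedily in blue into this set, in the following order:

1. those in $Y_2\setminus Q_2$ (there are $o(n)$, each with more than $n/1000$ blue neighbours in $S_2$);
2. those in $Q_2$ (at most $0.64n$, each with $(1+o(1))n$ blue neighbours in $S_2$);
3. those in $V_1$ (each with more than $1.7n$ blue neighbours in $S_2$).

Together with $M$, this gives a blue $F_n$.

(b) Otherwise take $2n$ red neighbours of $x$ in $V_1$, including all those in $S_1$. At least $1.73n$ of them lie in $S_1$. By (a), each of the others has at least $0.73n$ red neighbours among these, so we can match the others greedily into $S_1$. The remaining vertices have a red perfect matching by Dirac's theorem. This gives a red $F_n$.

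(c) Otherwise let $H$ be a set of $2n$ red neighbours of $y$. By (S1)–(S4), $H$ consists of all but $o(n)$ vertices of $Q$, more than $0.7n$ vertices of $S_1$, and $o(n)$ other vertices. By (a), every vertex has at least $0.26n$ red neighbours in $H\cap Q$.

Match the $o(n)$ other vertices into $H\cap Q$. If $|H\cap S_1|$ is odd, also match one of its vertices into $H\cap Q$. The remainders of $H\cap S_1$ and $H\cap Q$ have even order, and have red perfect matchings by Dirac's theorem. This gives a red $F_n$. ∎

A vertex of $Q_{3-i}$ has blue degree at least $N-2n$ by (c). So (a) gives
$$k_i\ge k\qquad(i=1,2).\tag{13}$$
Counting the red $X_i$–$Y_i$ edges from both sides, using (a) and (b), gives
$$|Y_i|(|X_i|-n+1)+b_i\le|X_i|(2n-|X_i|)+2e_B(X_i).$$
This rearranges to
$$(|V_i|-n-1)(|X_i|-n+1)+b_i\le n^2-1+2e_B(X_i).$$
The blue graph on $X_i$ has maximum degree at most $n/500$ and a vertex cover of order $2\nu_i$. Hence $2e_B(X_i)\le n\nu_i/100$. Since $|V_i|-n-1>1.3n$, we obtain
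$$(|V_i|-n-1)(d+k_i-k)+n\nu_i+b_i\le n^2-1.\tag{14}$$

**Proof of Theorem 3(i).** Applied to the larger part, (13) and (14) give $pd<n^2$. ∎

**Proof of Theorem 3(ii).** Let $N$ be odd and the colouring strongly fan-free. By (S4), the colours were not interchanged in Theorem 10.

If $k_1=k_2=k$, then Lemma 11(a) makes the red graph $(2n-1)$-regular, which is impossible on an odd number of vertices. So assume $k_1\ge k+1$. If $|V_1|\ge(N-1)/2$, then (14) gives $p(d+1)<n^2$. Otherwise $|V_2|\ge(N+3)/2$, and (14) gives $(p+2)d<n^2$. Since $p<2d$, again $p(d+1)<n^2$. ∎

**Proof of Theorem 3(iii).** Suppose $N$ is odd and $pd\ge n^2-n$. Since $2d>n$, (14) excludes $|V_i|\ge(N+3)/2$. So assume $|V_1|=(N-1)/2$ and $|V_2|=(N+1)/2$. Then (14) yields
$$k_i=k,\qquad\nu_i=0,\qquad b_1<n,\qquad b_2<n-d.\tag{15}$$
Thus $X_1$ and $X_2$ are red cliques of order $k$, and $e_B(Y)=(b_1+b_2)/2<0.64n$. By Lemma 11(a),
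$$|N_R(u)\setminus X_{3-i}|\ge2n-1\qquad\text{for every }u\in V_i.\tag{16}$$

**Claim.** *Let $y\in Y_i$ and $H=N_R(y)\setminus X_{3-i}$. Let $F$ be empty or a single vertex of $H\cap Y_{3-i}$. Then $H\setminus F$ has a red matching missing at most one vertex.*

To prove this, put $H_X=H\cap X_i$ and $H_Y=H\cap Y$. We have $|H_Y|\ge1.26n-d_B(y,Y)$ and $e_B(H_Y)<0.64n-d_B(y,Y)$. So $e_B(H_Y)<|H_Y|-0.6n$. The graph $K_{2t}$ splits into $2t-1$ perfect matchings. Hence every even set obtained by deleting at most three vertices from $H_Y$ has a red perfect matching.

As $H_X$ is a red clique, it suffices to find one red edge between $H_X$ and $H_Y\setminus F$. We use Lemma 11(a).

* Suppose $|H_X|\ge n$. Then every vertex of $H\cap Y_i$ has a red neighbour in $H_X$. Such a vertex exists, since $d_B(y,Y_i)\le b_i/2<n/2$.
* Otherwise $|H_Y|\ge n$ by (16). Since $|H_X|\ge k-n+1=d$, (S2) provides a vertex of $H_X$ with no red neighbour in $F$. This vertex has a red neighbour in $H_Y$.

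This proves the claim.

Taking $F=\emptyset$ shows that $|H|=2n-1$. Next suppose $x\in X_{3-i}$ is red to $y\in Y_i$. Then $x$ and $y$ have no common red neighbour $z\in Y_{3-i}$. Otherwise the edge $xz$ and a red perfect matching of $H\setminus\{z\}$ would give a red $F_n$ centred at $y$.

Let such a vertex $x$ have $j\ge1$ red neighbours in $Y_i$ and $j'$ in $Y_{3-i}$. By (16),
$$j+j'\ge2n-k=n-d+1.$$
Each of the $j$ neighbours has red degree at least $2n$ by (16), so it lies outside $Q$ by Lemma 11(c). Thus $j=o(n)$ and $j'\ge1$. All edges between the two sets of neighbours are blue, so
$$b_2\ge e_B(Y_1,Y_2)\ge jj'\ge j+j'-1\ge n-d.$$
This contradicts (15). Hence there are no red edges between $X_{3-i}$ and $Y_i$, for $i=1,2$.

Now delete the $X_1$–$X_2$ edges from the red graph. Every vertex of $Y$ has degree $|H|=2n-1$ in the remaining graph. So does every vertex of $X_1\cup X_2$, by (16) and Lemma 11(b). This is a regular graph of odd degree on an odd number of vertices, a contradiction. ∎

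Together with Section 2, this proves Theorem 3, and hence Theorem 1.
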